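\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\DET}{DET}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}

\title{Symmetric Determinantal Representation of Weakly Skew Circuits\\
in Almost Optimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grenet, Kaltofen, Koiran and Portier proved that, in characteristic other
than $2$, a polynomial computed by a weakly skew circuit with $m$ gates is the
determinant of a symmetric matrix of dimension $2m+1$ whose entries are
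variables and constants. We lower the dimension to $m+1$, and we show that
$m-4$ can be necessary even if affine entries are allowed. Their refined bound
$2(e+i)+1$ becomes $e+i+1$, which is within one of the optimum over $\mathbb R$
and $\mathbb C$. The construction also halves the best known bound for
non-symmetric matrices, in every characteristic. Finally, no linear bound holds
if the circuit is replaced by an arbitrary determinant: a symmetric
representation of the $n\times n$ determinant has dimension at least $n^2$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $k$ be a field. A \emph{symmetric determinantal representation} of a
polynomial $f\in k[x_1,\dots,x_n]$ is an identity
\[
 f=\det(A_0+x_1A_1+\dots+x_nA_n),\qquad A_j\in k^{t\times t}\text{ symmetric}.
\]
The integer $t$ is its \emph{dimension}. We call a matrix \emph{simple} if each
of its entries is a variable or an element of $k$.

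Real symmetric pencils describe the feasible sets of semidefinite programs, and
the modern study of these representations began in convex geometry. Helton,
McCullough and Vinnikov~\cite{HMV06} and Quarez~\cite{Qua12} showed that every
real polynomial has one if no positivity is required of $A_0$. Grenet,
Kaltofen, Koiran and Portier~\cite{GKKP11} then tied the dimension to the cost
of computing $f$. In characteristic other than $2$, they turn a weakly skew
circuit with $m$ gates into a simple symmetric matrix of dimension $2m+1$. More
precisely they obtain $2(e+i)+1$, where $e$ counts the arithmetic operations,
scalar multiplications being free, and $i$ counts the inputs labelled by a
variable. Their bound without symmetry is $e+i+1$.

We remove a factor of two from both bounds. The same circuit has a simple
symmetric representation of dimension at most
\[
 e+i+1\le m+1
\]
(Theorem~\ref{thm:main}), and a simple non-symmetric one of dimension at most
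$(e+i+3)/2$ (Theorem~\ref{thm:nonsym}). The earlier constructions spend
vertices of a graph on every addition gate. We instead absorb the additions in
a change of basis. Extra rows are then needed only for the linear dependencies
among the arguments of multiplications, and a counting argument shows that a
circuit with many such dependencies has few inputs for its size. The change of
basis leaves entries of the form $x+c$. One more row and column removes all
these constants at once.

Only the additive constants can still be improved. Over $\mathbb R$ or
$\mathbb C$, some weighted formulas require simple symmetric matrices of
dimension $e+i$ (Theorem~\ref{thm:linear}). With affine entries, a circuit with
$\mu$ multiplications has a symmetric representation of dimension $2\mu+1$
(Theorem~\ref{thm:affine}). We prove that this is the exact worst case for
every $\mu\ge2$, by means of a formula for which $2\mu+1=m-4$
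(Theorem~\ref{thm:exact}).

One may also ask whether an arbitrary determinant can be symmetrized at linear
cost. It cannot. The generic determinant $\DET_n$ needs symmetric matrices of
dimension at least $n^2$ (Theorem~\ref{thm:det}). The proof also gives a
quadratic lower bound for representations of $\DET_n$ that have corank one at
the origin. A superlinear bound for these was left open by
Sheshadri~\cite{She26c}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:known} reviews earlier work and fixes the terminology. The
constructions are in Section~\ref{sec:ws}. Section~\ref{sec:formulas} proves
the matching lower bounds, which already hold for formulas, and
Section~\ref{sec:det} treats the determinant. Table~\ref{tab:bounds} in the
conclusion compares the old and new bounds.

\subsection{Known results and definitions}\label{sec:known}

Valiant~\cite{Val79} expressed formulas as determinants of linear dimension.
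Toda~\cite{Tod92} extended this to weakly skew circuits, and Malod and
Portier~\cite{MP08} reached dimension $m+1$ without symmetry. The symmetric
bounds $2m+1$ and $2(e+i)+1$ are Theorems~4 and~6 of~\cite{GKKP11}. As far as
we know they have not been improved since. The same paper gives $2e+3$ for
formulas ($2e+1$ over $\mathbb C$), and a construction of dimension $4n^3+7$
for $\DET_n$ due to Mahajan and Nimbhorkar. Stefan and Welters~\cite{SW21}
later gave a short existence proof. Grenet, Monteil and
Thomass\'e~\cite{GMT13} proved that $xy+z$ has no symmetric representation in
characteristic $2$, so the hypothesis on the field is necessary.

Two ingredients of our construction are known. The first is the simulation of
weakly skew circuits by skew circuits or branching
programs~\cite{Tod92,MP08,KK08}. The second is symmetrization by pairing a
matrix with its transpose. It is the matrix form of the vertex doubling
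in~\cite[Section~3.2]{GKKP11}, and it is also used
in~\cite[Section~8.2]{She26a}. Theorem~\ref{thm:affine} is little more than
these two ideas combined. The new steps are the count in
Lemma~\ref{lem:linearize}, the change of basis in Lemma~\ref{lem:sparse}, and
the removal of the constants.

On the side of lower bounds, Sheshadri~\cite{She26a,She26b} proved that
$x_1^n+\dots+x_n^n$ needs dimension $\Omega(n^2)$ over $\mathbb C$, with or
without symmetry; see also Kumar and Volk~\cite{KV26}. This shows that linear
growth in the circuit size is necessary, but does not determine the constant.
Our lower bounds adapt three classical tools to symmetric matrices: the corank
argument of von zur Gathen~\cite{vzG87}, the isotropy argument of Alper, Bogart
and Velasco~\cite{ABV17}, and the Hessian method of Mignon and
Ressayre~\cite{MR04}. Affine subspaces on which a kernel vector stays fixed,
and Hessian ranks at singular points, are also used by Ju~\cite{Ju26} for
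non-symmetric matrices.

\begin{definition}
A \emph{weighted circuit} is a directed acyclic multigraph whose vertices, the
\emph{gates}, have in-degree $0$ or $2$. Exactly one gate, the \emph{output},
has out-degree $0$. Gates of in-degree $0$ are \emph{inputs} and carry a
variable or a constant. The others are \emph{computation gates} and carry $+$
or $\times$. Each arrow has a weight in $k$, which multiplies the value sent
along it. We write $f_g$ for the polynomial computed at the gate $g$.
\end{definition}

\begin{definition}
Let $C_g$ be the set of gates with a directed path to $g$, including $g$. The
circuit is \emph{weakly skew} if each multiplication gate $\alpha$ has an
argument $\beta(\alpha)$ such that the only arrow leaving $C_{\beta(\alpha)}$
is one arrow from $\beta(\alpha)$ to $\alpha$. We fix such an argument and call
it and its arrow \emph{closed}. The other argument $\gamma(\alpha)$ and its
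arrow are \emph{open}. A \emph{formula} is a circuit in which no gate has two
outgoing arrows.
\end{definition}

Throughout, $m$ is the number of gates, $e$ the number of computation gates,
$\mu$ the number of multiplication gates, and $i$ the number of inputs labelled
by a variable. Thus $e+i\le m$. There are $2e$ arrows and every gate but the
output emits at least one, so there are at most $e+1$ inputs. An ordinary
circuit has all weights equal to $1$. Scalar multiplications can be moved into
the weights~\cite[Lemma~5]{GKKP11}, so $e$ may be taken to be the \emph{green
size} of that paper.

The constants in our matrices lie in the field generated by the constants and
weights of the circuit. Theorem~4 of~\cite{GKKP11} is stated with a smaller
supply of constants (the inputs and $0,\pm1,1/2$), which we do not preserve.
The construction for their refined bound already places products of weights in
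the matrix.

Vectors are columns, their coordinates are numbered from $0$, and $\eps_j$ is
the $j$-th unit vector.

\section{Weakly skew circuits}\label{sec:ws}

\subsection{Symmetric case}

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic other than $2$. Let $f$ be computed by a
weighted weakly skew circuit with $e$ computation gates and $i$ inputs labelled
by a variable. Then $f=\det S$ for a simple symmetric matrix $S$ of dimension
at most $e+i+1$. In particular, the dimension is at most $m+1$ and at most
$2e+2$.
\end{theorem}

The proof uses three lemmas, all valid in every characteristic. The first one
replaces the circuit by a recurrence with few linear dependencies.

The \emph{defect} of a finite family of linear forms is the number of distinct
lines spanned by its nonzero members, minus the dimension of its span. This is
the dimension of the space of linear relations among representatives of these
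lines. Hence the defect of a subfamily is at most that of the family.

\begin{lemma}\label{lem:linearize}
Let $f$ be computed by a weighted weakly skew circuit with parameters $e$ and
$i$. There are variables $y_1,\dots,y_i$ among the $x_j$, not necessarily
distinct, and linear forms $\ell_1,\dots,\ell_i,\ell$ in new indeterminates
$Z_0,\dots,Z_i$ such that
\begin{enumerate}
\item $\ell_p$ involves only $Z_0,\dots,Z_{p-1}$;
\item if $z_0=1$ and $z_p=y_p\,\ell_p(z)$ for $1\le p\le i$, then $f=\ell(z)$;
\item the family $Z_0,\ell_1,\dots,\ell_i$ has defect at most $(e+1-i)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{An order on the gates.} Run a depth-first search from the output, going
against the arrows and always trying an open arrow before the corresponding
closed one. List the gates in the order in which the search finishes them.
Every gate comes after its arguments. Moreover $\gamma(\alpha)$ comes before
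all gates of $C_{\beta(\alpha)}$, because the search can enter this set only
through the closed arrow of $\alpha$.

\emph{Rescaling.} Let $\Lambda(g)$ be the set of multiplication gates $\alpha$
with $g\in C_{\beta(\alpha)}$. It is empty for the output. For an arrow from
$g$ to $g'$, the definition of a weakly skew circuit gives
$\Lambda(g)=\Lambda(g')\sqcup\{g'\}$ if the arrow is closed, and
$\Lambda(g)=\Lambda(g')$ otherwise. Put
\[
 \kappa_g=\prod_{\alpha\in\Lambda(g)}f_{\gamma(\alpha)},
 \qquad \hat f_g=\kappa_gf_g .
\]
Suppose that $\Lambda(g)\neq\emptyset$. Choose a path from $g$ to the output,
and let $\alpha_g$ be the head of its first closed arrow. Then
$\Lambda(g)=\Lambda(\gamma(\alpha_g))\sqcup\{\alpha_g\}$. Therefore
\begin{equation}\label{eq:context}
 \kappa_g=\hat f_{\gamma(\alpha_g)},
 \qquad\text{and $\gamma(\alpha_g)$ comes before $g$.}
\end{equation}

\emph{The linear forms.} Number the variable inputs in order. Let $y_p$ be the
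label of the $p$-th one and $z_p$ its value $\hat f$, and let $z_0=1$. We
define linear forms $K_g$ and $L_g$ by recursion along the order. Let $K_g=Z_0$
if $\Lambda(g)=\emptyset$, and $K_g=L_{\gamma(\alpha_g)}$ otherwise. Let
\[
 L_g=\begin{cases}
 Z_p&\text{if $g$ is the $p$-th variable input,}\\
 cK_g&\text{if $g$ is an input labelled by the constant $c$,}\\
 \lambda L_{g'}+\lambda'L_{g''}&\text{if $g$ adds $g'$ and $g''$ with weights
 $\lambda,\lambda'$,}\\
 \lambda\lambda'L_{\beta(g)}&\text{if $g$ is a multiplication with weights
 $\lambda,\lambda'$.}
 \end{cases}
\]
By induction $K_g(z)=\kappa_g$ and $L_g(z)=\hat f_g$. For a multiplication gate
this uses $\kappa_{\beta(g)}=\kappa_gf_{\gamma(g)}$. Also, $L_g$ involves only
$Z_0$ and those $Z_p$ whose input does not come after $g$. Let $\ell_p=K_g$ for
the $p$-th variable input $g$, and let $\ell=L_g$ for the output $g$.
Properties 1 and 2 follow.

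\emph{The defect.} Let $T$ be the list of the $\mu+2$ forms $Z_0$, $\ell$ and
$L_{\gamma(\alpha)}$, where $\alpha$ runs over the multiplication gates. Every
$\ell_p$ occurs in $T$, so it is enough to bound the defect of $T$. Let $r$ be
the dimension of its span, $D$ the number of lines spanned by its nonzero
members, and $\tau$ the number of its zero members. Then
\begin{equation}\label{eq:count1}
 D+\tau\le\mu+2 .
\end{equation}
Choose $I\subseteq\{0,\dots,i\}$ of size $r$ such that the substitution $\pi$
setting $Z_j=0$ for $j\notin I$ is injective on the span of $T$. Since $Z_0$ is
in $T$, we have $0\in I$. Call a gate $g$ \emph{live} if $\pi L_g\ne0$ and
\emph{dead} otherwise. Exactly $i+1-r$ variable inputs are dead. Let $a_s$ be
the number of addition gates with exactly $s$ incoming arrows from live gates,
so that $a_0+a_1+a_2=e-\mu$.

If $g$ is live, then $\pi L_g$ is proportional either to some $Z_j$ with
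$j\in I$, or to $\pi L_{g'}$ for an addition gate $g'$ counted by $a_2$. This
follows by induction from the four cases defining $L_g$. Since $\pi$ keeps the
$D$ lines distinct,
\begin{equation}\label{eq:count2}
 D\le r+a_2 .
\end{equation}

Next give the output one extra outgoing arrow, so that every gate emits an
arrow, and count the arrows emitted by dead gates. Let $\mu_0$ be the number of
multiplication gates whose closed argument is dead. These gates are dead, and
so are the $a_0$ additions with no live argument. Hence there are at least
$(i+1-r)+a_0+\mu_0$ dead gates. Among the arrows emitted by dead gates,
$2a_0+a_1$ enter addition gates and $\mu_0$ are closed. Each remaining one is
an open arrow or the extra arrow, and corresponds to its own member of $T$.
That member is killed by $\pi$, so it is zero. Thus
$(i+1-r)+a_0+\mu_0\le 2a_0+a_1+\mu_0+\tau$, that is,
\begin{equation}\label{eq:count3}
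 i+1-r\le a_0+a_1+\tau .
\end{equation}
The sum of \eqref{eq:count1}, \eqref{eq:count2} and \eqref{eq:count3} reads
$2(D-r)+i\le e+1$, which is property 3.
\end{proof}

\begin{definition}
A \emph{system of size $N$} is a pair $(B,w)$, where $B$ is an $(N-1)\times N$
matrix over $k[x]$ and $w\in k[x]^N$, with the following properties: $w_0=1$,
$Bw=0$, and the matrix $B'$ obtained by deleting column $0$ of $B$ has a
nonzero constant determinant $\Delta$.
\end{definition}

\begin{lemma}\label{lem:system}
Let $(B,w)$ be a system of size $N$. For every vector $q$ and every symmetric
matrix $Q$ over $k[x]$,
\[
 \det\begin{pmatrix}q^T\\B\end{pmatrix}=\Delta\,q^Tw,
 \qquad
 \det\begin{pmatrix}Q&B^T\\B&0\end{pmatrix}=(-1)^{N-1}\Delta^2\,w^TQw .
\]
\end{lemma}

\begin{proof}
Let $P$ be the identity matrix with column $0$ replaced by $w$. Then $\det P=1$
and $BP=(0\;\;B')$. Multiplying the first matrix by $P$ makes it block
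triangular, with diagonal blocks $q^Tw$ and $B'$. Congruence by
$\operatorname{diag}(P,I)$ turns the second matrix into
\[
 \begin{pmatrix}w^TQw&*&0\\ *&*&B'^T\\0&B'&0\end{pmatrix}.
\]
Exchange the last two blocks of rows, which contributes the sign $(-1)^{N-1}$.
The determinant of the resulting matrix is $(w^TQw)\det B'\det B'^T$.
\end{proof}

The third lemma chooses a basis in which each row contains at most one
variable.

\begin{lemma}\label{lem:sparse}
Let $f$ be as in Lemma~\ref{lem:linearize}, with $\deg f\ge2$. There are a
system $(B,w)$ of size $N\le(e+i+1)/2$, an index $d\ne0$, a vector $q$ and a
constant $c\ne0$ such that $f=c\,q^Tw$ and
\begin{enumerate}
\item each row of $B$ has at most one non-constant entry, which is a variable
plus a constant;
\item every non-constant entry in column $d$ of $B$ is a variable;
\item the entries of $q$ are constants, except that $q_d$ may be a variable
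plus a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the forms of Lemma~\ref{lem:linearize}. Let $h$ be the largest index such
that $Z_h$ occurs in some $\ell_p$. Since $\deg f\ge2$, we have $h\ge1$. If
$Z_h$ occurs in $\ell_p$ then $p>h$. Permuting the indices $h+1,\dots,i$
preserves the conclusions of Lemma~\ref{lem:linearize}, so we may assume that
$Z_h$ occurs in $\ell_i$.

Choose representatives $u_0,\dots,u_d$ of the lines spanned by the nonzero
forms among $Z_0,\ell_1,\dots,\ell_i$, with $u_0=Z_0$ and $u_d=\ell_i$. Let
$r'$ be the dimension of their span. Append $i-r'$ forms to get a list
$u_0,\dots,u_{N-1}$ that spans $V=kZ_0+\dots+kZ_{i-1}$. As $u_0,\dots,u_d$
involve only $Z_0,\dots,Z_h$, we can include $Z_{h+1},\dots,Z_{i-1}$ among the
appended forms. By the bound on the defect,
\[
 N=i+(d+1-r')\le i+\frac{e+1-i}2=\frac{e+i+1}2 .
\]

Let $w_j=u_j(z)$, and let $\varphi\colon k^N\to V$ send $\eps_j$ to $u_j$. Thus
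$w_0=1$, and $b^Tw=\varphi(b)(z)$ for all $b\in k^N$. Choose vectors
$b_0,\dots,b_{i-1}$ with $\varphi(b_p)=Z_p$. We take $b_0=\eps_0$, and for
$p>h$ we take the unit vector that indexes the appended form $Z_p$. The first
$N-i$ rows of $B$ are a basis of $\ker\varphi$. There is one further row for
each $p=1,\dots,i-1$, namely
\[
 R_p=\begin{cases}
 y_p\,\eps_{j(p)}-b_p/\lambda_p&\text{if $\ell_p=\lambda_pu_{j(p)}$ with
 $\lambda_p\ne0$ and $j(p)\le d$,}\\
 b_p&\text{if $\ell_p=0$.}
 \end{cases}
\]
The relations $z_p=y_p\ell_p(z)$ give $Bw=0$.

The basis of $\ker\varphi$ followed by $b_0,\dots,b_{i-1}$ is a basis of $k^N$.
Since $\ell_p$ involves only $Z_0,\dots,Z_{p-1}$, the vector $\eps_{j(p)}$ lies
in $\ker\varphi+kb_0+\dots+kb_{p-1}$. In this basis, the first $N-i$ rows of
$B$ followed by $\eps_0,R_1,\dots,R_{i-1}$ therefore form a triangular matrix
with nonzero constants on the diagonal. Hence $B$ with the row $\eps_0^T$ added
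has a nonzero constant determinant, and $(B,w)$ is a system.

Property 1 is clear. If $j(p)=d$, then $Z_h$ occurs in $\ell_p$, so $p>h$ and
$b_p$ is a unit vector of index greater than $d$. The entry of $R_p$ in column
$d$ is then exactly $y_p$, which is property 2.

Finally write $\ell=\theta Z_i+\varphi(b)$ with $\theta\in k$ and $b\in k^N$.
Then $f=\theta y_iw_d+b^Tw$. If $\theta\ne0$, take $c=\theta$ and
$q=y_i\eps_d+b/\theta$. Otherwise take $c=1$ and $q=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\deg f\ge2$, and apply Lemma~\ref{lem:sparse}. Let
\[
 Q=\eps_0q^T+q\eps_0^T,\qquad S_0=\begin{pmatrix}Q&B^T\\B&0\end{pmatrix}.
\]
We have $w^TQw=2f/c$. Since $2\neq0$ in $k$, Lemma~\ref{lem:system} gives
$\det S_0=\rho f$ for a nonzero constant $\rho$. For any constant vector $\xi$,
the symmetric matrix
\[
 S=\begin{pmatrix}S_0+\rho\,\xi\xi^T&\xi\\ \xi^T&1/\rho\end{pmatrix}
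\]
has determinant $f$, because the Schur complement of its last entry is $S_0$.
Its dimension is $2N\le e+i+1$. It remains to choose $\xi$ so that $S$ is
simple.

The indices of $S_0$ are the columns $0,\dots,N-1$ of $B$ and the rows $R$ of
$B$. Let $\sigma_R$ be the constant term of the non-constant entry of the row
$R$, with $\sigma_R=0$ if there is no such entry. Let $\sigma$ be the constant
term of $q_d$. Put
\[
 \xi_j=1\quad(j\ne d),\qquad \xi_d=-\sigma/\rho,\qquad \xi_R=-\sigma_R/\rho .
\]
Up to symmetry, the non-constant entries of $S_0$ are of three kinds.
\begin{itemize}
\item An entry in position $(R,j)$ with $j\ne d$ receives the correction
$\rho\xi_R\xi_j=-\sigma_R$, and becomes a variable.
\item An entry in position $(R,d)$ is already a variable. Then $\xi_R=0$, and
the entry is unchanged.
\item The entry in position $(0,d)$ equals $q_d$. It receives the correction
$\rho\xi_0\xi_d=-\sigma$, and becomes a variable.
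\end{itemize}
All other entries remain constant, so $S$ is simple.

Suppose now that $\deg f\le1$. The case $f=0$ is trivial, so let
$f=c_0+c_1x_1+\dots+c_nx_n$ with $c_1,\dots,c_n\ne0$ and $n\le i$. For
$s\ge0$, the rows $x_p\eps_0-\eps_p$ ($1\le p\le s$) and the vector
$w=(1,x_1,\dots,x_s)$ form a system with $\Delta=\pm1$.

If $c_0\ne0$, the circuit has a constant input, so $i\le e$. Take $s=n$ and a
constant symmetric matrix $Q$ with $w^TQw=(-1)^nf$. Lemma~\ref{lem:system}
gives a simple representation of dimension $2n+1\le e+i+1$.

If $c_0=0$, take $s=n-1$, $Q_{00}=x_n$, $Q_{0p}=Q_{p0}=c_p/(2c_n)$ for
$1\le p<n$, and zeros elsewhere. Lemma~\ref{lem:system} gives a simple matrix
of determinant $(-1)^{n-1}f/c_n$. Appending the diagonal entry $(-1)^{n-1}c_n$
yields dimension $2n\le2i\le e+i+1$.
\end{proof}

\subsection{Non-symmetric case}

\begin{theorem}\label{thm:nonsym}
Over any field, a polynomial $f$ computed by a weighted weakly skew circuit
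with parameters $e$ and $i$ is the determinant of a simple matrix of dimension
at most $(e+i+3)/2$.
\end{theorem}

\begin{proof}
If $\deg f\le1$, use the system above with $s=n$, a constant vector $q$, and
the first identity of Lemma~\ref{lem:system}. The dimension is at most
$i+1\le(e+i+3)/2$.

Otherwise apply Lemma~\ref{lem:sparse}, and let $M_0$ be $B$ with the row $q^T$
placed on top. Then $\det M_0=\rho f$ for a constant $\rho\ne0$. Each row $R$
of $M_0$ has at most one non-constant entry, which is a variable plus a
constant $\sigma_R$ (set $\sigma_R=0$ if there is none). Let
$\xi_R=-\sigma_R/\rho$, and let $\mathbf 1$ be the all-ones vector. The matrix
\[
 M=\begin{pmatrix}M_0+\rho\,\xi\mathbf 1^T&\xi\\ \mathbf 1^T&1/\rho\end{pmatrix}
\]
is simple, has determinant $f$, and has dimension $N+1$.
\end{proof}

The bound is within one of the optimum: $x_1\cdots x_n$ has a formula with
$(e+i+1)/2=n$, and its degree forces dimension $n$. In characteristic $2$, the
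symmetric matrix $\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$
represents $f^2$ in dimension at most $m+3$. The bound
in~\cite[Proposition~1]{GKKP11} is $2m+2$.

\subsection{Affine entries}

When the entries may be arbitrary affine forms, only the multiplications have a
cost.

\begin{theorem}\label{thm:affine}
In characteristic other than $2$, a polynomial computed by a weighted weakly
skew circuit with $\mu$ multiplication gates has a symmetric determinantal
representation of dimension $2\mu+1$.
\end{theorem}

\begin{proof}
We use the notation of the proof of Lemma~\ref{lem:linearize}. Number the
multiplication gates $\alpha_1,\dots,\alpha_\mu$ following the order of their
open arguments. Put $w_0=1$ and $w_j=\hat f_{\gamma(\alpha_j)}$. Then $w_j$ is
a linear combination of $1$ and of values $z_p$ whose inputs do not come after
$\gamma(\alpha_j)$. By~\eqref{eq:context}, each of these $z_p$ equals
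$y_pw_{j'}$ for some $j'<j$. So $w_j$ is a combination of $w_0,\dots,w_{j-1}$
with affine coefficients. These $\mu$ relations form a system of size $\mu+1$
with $\Delta=1$. In the same way $f=q^Tw$ for a vector $q$ of affine forms.
Apply Lemma~\ref{lem:system} with
$Q=\frac12(-1)^\mu(\eps_0q^T+q\eps_0^T)$.
\end{proof}

\section{Lower bounds for formulas}\label{sec:formulas}

In this section the characteristic is not $2$. The lower bounds are proved over
the algebraic closure of $k$, which only makes them stronger. We write
$\Sing(f)$ for the set of points where $f$ and its first partial derivatives
vanish, and $H_f$ for the Hessian matrix of $f$.

\begin{theorem}\label{thm:exact}
For $n\ge1$, the least dimension of a symmetric determinantal representation of
\[
 F_n=x_0\,(x_1x_2\cdots x_n-1)+x_{n+1}x_{n+2}
\]
is exactly $2n+3$.
\end{theorem}

The displayed formula uses no weights and has $\mu=n+1$, $e=i=n+3$ and
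$m=2n+7$. Hence
\[
 2n+3=2\mu+1=e+i-3=m-4=2e-3 .
\]
So Theorem~\ref{thm:affine} is exact for every $\mu\ge2$, and
Theorem~\ref{thm:main} is optimal up to an additive constant even against
matrices with affine entries. The last equality shows that the bound $2e+3$
of~\cite{GKKP11} for formulas was already optimal in this sense.

For simple matrices the remaining gap is smaller.

\begin{theorem}\label{thm:linear}
Let $k$ have characteristic $0$, let $n\ge2$, and let $c_1,\dots,c_n\in k$ be
algebraically independent over $\mathbb Q$. Every simple symmetric matrix with
determinant $c_1x_1+\dots+c_nx_n$ has dimension at least $2n-1$.
\end{theorem}

This linear form has a weighted formula with $e=n-1$ and $i=n$, so
$2n-1=e+i$. Both theorems rest on the next two lemmas. They are symmetric
versions of arguments from~\cite{vzG87} and~\cite{ABV17} respectively.

\begin{lemma}\label{lem:corank}
Let $f=\det S$ be a symmetric representation of dimension $t$. If $\Sing(f)$
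has codimension at least $4$, then $\rk S(a)\ge t-1$ at every point $a$.
\end{lemma}

\begin{proof}
We may assume $t\ge2$. The symmetric matrices of rank at most $t-2$ form an
irreducible variety of codimension $3$ in the space of symmetric matrices. Its
preimage under the affine map $S$ is therefore empty or of codimension at most
$3$. On this preimage $\adj S$ vanishes, and so do $f$ and
$\partial_jf=\tr(\adj(S)\,\partial_jS)$. The preimage is thus contained in
$\Sing(f)$, and must be empty.
\end{proof}

\begin{lemma}\label{lem:isotropy}
Let $S$ be a symmetric $t\times t$ matrix of affine forms and let $f=\det S$,
possibly zero. Let $a\in\Sing(f)$, and suppose that the kernel of $S(a)$ is
spanned by one nonzero vector $v$. Then the affine subspace
$E=\{x:S(x)v=0\}$ is contained in $\Sing(f)$, and
\[
 t\ge2\codim E-\rk H_f(a)+1 .
\]
\end{lemma}

\begin{proof}
A translation and a constant congruence reduce the statement to the case $a=0$
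and $v=\eps_0$. Then
\[
 S=\begin{pmatrix}s&u^T\\u&A\end{pmatrix},\qquad f=s\det A-u^T\adj(A)\,u,
\]
where $s$ and the entries of $u$ are linear forms and $A(0)$ is invertible. The
linear part of $f$ is $s\det A(0)$. It vanishes, so $s=0$. Thus $E=\{u=0\}$,
and $f$ vanishes to order at least two along $E$.

Let $U$ be the image of the linear map $u$, so that $\dim U=\codim E$. The
quadratic part of $f$ is the pullback by $u$ of the nondegenerate form
$-\adj A(0)$ on a space of dimension $t-1$. The restriction of this form to $U$
has radical $U\cap U^\perp$, of dimension at most $t-1-\dim U$. Therefore
$\rk H_f(0)\ge2\dim U-(t-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound is Theorem~\ref{thm:affine}. For the lower bound, let
$F_n=\det S$ in dimension $t$. Computing the partial derivatives gives
\[
 \Sing(F_n)=\{x_1\cdots x_n=1,\ x_0=x_{n+1}=x_{n+2}=0\},
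\]
which has codimension $4$. This set contains no line, because a product of
univariate affine functions is identically $1$ only if every factor is
constant.

Let $a$ be the singular point with $x_1=\dots=x_n=1$. By
Lemma~\ref{lem:corank}, $S(a)$ has a one-dimensional kernel. The subspace $E$
of Lemma~\ref{lem:isotropy} contains no line, so $E=\{a\}$ and $\codim E=n+3$.
The quadratic part of $F_n$ at $a$ is
\[
 x_0\sum_{j=1}^n(x_j-1)+x_{n+1}x_{n+2},
\]
which has rank $4$. Hence $t\ge2(n+3)-4+1=2n+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $f=\sum_jc_jx_j=\det S$ with $S=A_0+\sum_jx_jA_j$ simple and symmetric of
dimension $t$. The matrices $A_1,\dots,A_n$ have entries in $\{0,1\}$. We have
$\det A_0=0$ and $\tr(\adj(A_0)A_j)=c_j\ne0$, so $A_0$ has rank $t-1$. Over
$\bar k$ we can write $\adj A_0=vv^T$, where $v$ spans the kernel of $A_0$.
Then $c_j=v^TA_jv$.

Since the $c_j$ are algebraically independent and the characteristic is $0$,
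there are derivations $D_1,\dots,D_n$ of $\bar k$ with $D_lc_j=\delta_{lj}$.
They annihilate the entries of $A_1,\dots,A_n$, so
\[
 2\,(D_lv)^TA_jv=\delta_{lj}.
\]
The vectors $A_1v,\dots,A_nv$ are therefore linearly independent, and
$S(x)v=\sum_jx_jA_jv$ vanishes only at $x=0$.

Now restrict $S$ to the hyperplane $f=0$, which has dimension $n-1$. The
determinant of the restriction is the zero polynomial. Apply
Lemma~\ref{lem:isotropy} to it at the origin. Here $E=\{0\}$ and the Hessian is
zero, so $t\ge2(n-1)+1$.
\end{proof}

\section{Symmetric determinantal representation of the determinant}
\label{sec:det}

Let $\DET_n$ be the determinant of an $n\times n$ matrix of distinct variables.
Weakly skew circuits and determinants simulate each other with polynomial
overhead. The next theorem shows that they nevertheless cannot be exchanged in
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:det}
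Let $n\ge2$, and let $M$ be a $t\times t$ matrix of affine forms with
$\det M=\DET_n$.
\begin{enumerate}
\item If $M$ is symmetric and the characteristic is not $2$, then $t\ge n^2$.
\item If $M(0)$ has rank $t-1$, then $t\ge(n^2+1)/2$, in any characteristic.
\end{enumerate}
\end{theorem}

Representations as in the second part are called \emph{regular}, after
Landsberg and Ressayre~\cite{LR15}. Sheshadri~\cite{She26c} asks for a
superlinear lower bound on their dimension, as a step towards a superlinear gap
between exact and border determinantal complexity.

The method of~\cite{MR04} uses the Hessian at a zero of the polynomial. For
$\DET_n$ this Hessian has rank at most $2n$. We apply the method to a Schur
complement instead, which gives access to the Hessian at a generic point.

\begin{lemma}\label{lem:hessian}
Let $M$ be a $t\times t$ matrix of affine forms with $\rk M(0)=t-1$ and
$\det M\ne0$. Let $g$ be the nonzero homogeneous component of $\det M$ of
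lowest degree. The rank of $H_g$ over $k(x)$ is at most $2(t-1)$. It is at most
$t-1$ if $M$ is symmetric.
\end{lemma}

\begin{proof}
After constant row and column operations, which we take to be a congruence if
$M$ is symmetric, we have
\[
 M=\begin{pmatrix}s&u^T\\u'&A\end{pmatrix}
\]
with $A(0)$ invertible. Thus $A$ is invertible over $k[[x]]$. Put
\[
 \phi=\frac{\det M}{\det A}=s-u^TA^{-1}u',\qquad
 v=\begin{pmatrix}1\\-(A^T)^{-1}u\end{pmatrix},\qquad
 v'=\begin{pmatrix}1\\-A^{-1}u'\end{pmatrix}.
\]
Then $Mv'=\phi\,\eps_0$, $v^TM=\phi\,\eps_0^T$ and $\phi=v^TMv'$. Let
$M_j=\partial_jM$, which is a constant matrix. The partial derivatives of $v$
and $v'$ vanish in coordinate $0$. Hence $\partial_j\phi=v^TM_jv'$, and
\[
 \partial_l\partial_j\phi=(\partial_lv)^TM_jv'+v^TM_j\,\partial_lv' .
\]
As a matrix indexed by $(l,j)$, each of the two terms has rank at most $t-1$,
since the vectors $\partial_lv$ and $\partial_lv'$ lie in a space of dimension
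$t-1$. If $M$ is symmetric, then $v=v'$ and the two terms are equal. The stated
bounds therefore hold for $H_\phi$.

The lowest homogeneous component of $\phi$ is a nonzero constant multiple of
$g$. So every nonzero minor of $H_g$ is, up to a nonzero constant, the lowest
homogeneous component of the corresponding minor of $H_\phi$. Thus
$\rk H_g\le\rk H_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Evaluate the Hessian of $\DET_n$ at the identity matrix. It is block diagonal.
Each pair of variables $x_{ab},x_{ba}$ with $a<b$ contributes an invertible
$2\times2$ block. The variables $x_{aa}$ contribute the $n\times n$ block
$\mathbf 1\mathbf 1^T-I$, of rank at least $n-1$. Hence $H_{\DET_n}$ has rank
at least $n^2-1$ over $k(x)$.

Since $\DET_n$ is homogeneous, Lemma~\ref{lem:hessian} gives
$2(t-1)\ge n^2-1$ whenever $\rk M(0)=t-1$. This is the second part.

The set $\Sing(\DET_n)$ consists of the matrices of rank at most $n-2$, and has
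codimension $4$. If $M$ is symmetric, Lemma~\ref{lem:corank} and $\det M(0)=0$
therefore force $\rk M(0)=t-1$. The symmetric case of Lemma~\ref{lem:hessian}
gives $t-1\ge n^2-1$.
\end{proof}

\section{Conclusion}

Table~\ref{tab:bounds} collects the bounds for weighted weakly skew circuits.
Each lower bound is attained by an infinite family of weighted formulas.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Matrix & Bound in \cite{GKKP11} & This paper & Lower bound\\
\hline\hline
Simple, non-symmetric & $e+i+1$ & $(e+i+3)/2$ & $(e+i+1)/2$\\
\hline
Simple, symmetric & $2(e+i)+1$ & $e+i+1$ & $e+i$ over $\mathbb R$, $\mathbb C$\\
 & & & $e+i-3$ in general\\
\hline
Affine, symmetric & $2(e+i)+1$ & $2\mu+1$ & $2\mu+1$\\
\hline
\end{tabular}
\caption{Worst-case dimensions. In the symmetric rows the characteristic is
not $2$.}
\label{tab:bounds}
\end{table}

Two questions remain. Our change of basis creates new constants, and we do not
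know whether dimension $m+O(1)$ can be reached for unweighted circuits with
only the inputs and $0,\pm1,1/2$ as entries. Also, the least dimension of a
symmetric representation of $\DET_n$ is now known to lie between $n^2$ and
$O(n^3)$, and its order of growth is open.

\end{document}
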